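\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{thmA}{Theorem \ref{decomp} (informally)}
\newtheorem*{thmB}{Theorem \ref{chain} (informally)}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{A Short Proof of the Characterization of Multiplicity-Preserving Bifurcations of Complex Polynomial Vector Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dias showed that a bifurcation of a monic, centered complex polynomial vector field in which no equilibrium point splits factors into bifurcations of rank 1, and that each of these breaks a single chain of homoclinic separatrices. A short proof of both statements is given. In the coordinates supplied by the residues, the nearby combinatorial classes are cut out by simplicial cones with one generator for each strip. The factorization consists of adding the generators one at a time, and the chain consists of the homoclinic separatrices that separate the two limit points of the new strip.

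\medskip
\noindent MSC 37C10, 34C23, 37C29, 37F75
\end{abstract}

\section{Introduction}

To understand a family of dynamical systems, one needs to know which phase portraits occur, and also which of them can be reached from a given one by an arbitrarily small change of parameters. This paper concerns the second question for the family $\Xi_d$ of vector fields
\[
\xi=P(z)\frac{d}{dz},\qquad P(z)=z^d+a_{d-2}z^{d-2}+\dots+a_0,\qquad d\geq 2,
\]
whose trajectories are the real-time solutions of $\dot z=P(z)$ in $\C$. The first question was settled by Douady, Estrada and Sentenac \cite{DES} for structurally stable fields, and by Branner and Dias \cite{BD} in general. For perturbations under which no zero of $P$ splits, the second was answered by Dias \cite{D}, building on joint work with Tan Lei \cite{DT}. We give a simpler proof of the two main theorems of \cite{D}.

The argument in \cite{D} deforms the zones of the vector field in rectifying coordinates and studies the boundaries of the combinatorial classes. It then encodes the possible new homoclinic separatrices by paths in auxiliary graphs, and rules out cycles by a case analysis and systems of inequalities. We use a single linear relation instead. The fluxes out of the equilibrium points form a vector, and this vector is a positive combination of linearly independent vectors, one for each strip. Strips survive perturbation, and the residues are local coordinates. A connectedness argument then shows that the new strips of a perturbed field can be opened and closed independently. When there is only one new strip, the same relation shows which homoclinic separatrices break, and a count shows how they reconnect.

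Several of the ingredients are known. The tree formed by the strips, and the expression of periods as sums of residues, go back to \cite{DES}. Klime\v{s} and Rousseau \cite{KR} read homoclinic bifurcations from a polygon of periods. The residue map of meromorphic differentials is studied by means of decorated trees by Gendron and Tahar \cite{GT}; see also \cite{CMST}. Crossing a wall by collapsing a strip is familiar from quadratic differentials \cite{BS}. The stability of landing separatrices is due to Dias and Tan \cite{DT}, and the bookkeeping of heights in Lemma \ref{follow} is a form of the partial sum conditions in \cite{D}. We prove what we need of these ideas. The only results quoted are the description of the zones (Section \ref{prelim}) and the fact that a class is a connected manifold of known dimension (Section \ref{param}). No result of \cite{D} is used.

After these two background sections, Section \ref{deform} establishes the linear relation and the rules by which perturbed trajectories follow the old separatrices. Section \ref{secdecomp} deduces the first theorem.

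\begin{thmA}
A multiplicity-preserving bifurcation of rank $q$ can be carried out in $q$ steps of rank 1.
\end{thmA}

Section \ref{secchain} identifies the steps.

\begin{thmB}
In a multiplicity-preserving bifurcation of rank 1, homoclinic separatrices $s_{k_1,j_1},\dots,s_{k_n,j_n}$ are replaced by $s_{k_1,j_2},\dots,s_{k_{n-1},j_n}$ and two landing separatrices, and nothing else changes.
\end{thmB}

\section{Preliminaries}\label{prelim}

The facts in this section can be found in \cite[Section 2]{BD} and \cite[Section 1]{DT}. We call the left side of an oriented curve its side $+1$, and the right side its side $-1$.

\paragraph{Separatrices}
An equilibrium point of $\xi$ is a sink, a source, a center, or a multiple zero of $P$. The unbounded trajectories are the \emph{separatrices} $s_\ell$, $\ell\in\mathbb{Z}/(2d-2)$, where $s_\ell$ has asymptotic direction $\ell\pi/(d-1)$ at infinity. Those with odd labels $k$ are \emph{outgoing} from $\infty$, and those with even labels $j$ are \emph{incoming}. A separatrix either \emph{lands} at an equilibrium point, which is not a center, or joins $\infty$ to itself. In the second case it is a \emph{homoclinic} $s_{k,j}=s_k=s_j$.

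\paragraph{Zones}
The components of the complement of the closed union of the separatrices are the \emph{zones}. In the rectifying coordinate $\int dz/P$ the flow is horizontal translation, and a zone $Z$ takes one of three forms.
\begin{itemize}
\item A horizontal \emph{strip}. Its trajectories run from an equilibrium point $\alpha(Z)$ to a different one, $\omega(Z)$.
\item A \emph{half-plane}. Its trajectories begin and end at one multiple point $\alpha(Z)=\omega(Z)$.
\item A \emph{center zone}, which is a half-infinite cylinder of periodic trajectories together with the center they surround. We write $\alpha(Z)=\omega(Z)$ for the center.
\end{itemize}
Read in the direction of the flow, each boundary line of a strip or half-plane consists of an incoming separatrix landing at $\alpha(Z)$, finitely many homoclinics (possibly none), and an outgoing separatrix landing at $\omega(Z)$. The boundary of a center zone is a cycle of homoclinics. Consecutive boundary separatrices meet at a copy of $\infty$, called an \emph{end}, according to the following rule:
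\begin{equation}\label{next}
\text{the zone on side $\sigma$ of an incoming $s_j$ continues along side $\sigma$ of $s_{j+\sigma}$.}
\end{equation}

\paragraph{Transversals}
In each strip $Z$, let $T_Z$ be the straight segment from the last end on the lower boundary to the first end on the upper boundary, oriented upwards. Suppose that $\xi$ has $s$ strips, $h$ homoclinics and $N$ distinct equilibrium points. We refer to the transversals $T_Z$ and the homoclinics together as \emph{cuts}. They are disjoint simple arcs from $\infty$ to $\infty$, so each of them separates the plane, and together they divide it into $s+h+1$ pieces. Each piece contains exactly one equilibrium point \cite[Section 1.3]{DT}: it is made up of that point and the half-strips, half-planes and landing separatrices attached to it, or it is a center zone. In particular,
\begin{equation}\label{count}
s+h=N-1.
\end{equation}

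\section{Parameter Space and Bifurcations}\label{param}

\paragraph{Combinatorial Classes}
Two fields belong to the same \emph{class} if they have the same labelled separatrix graph. This means that the same pairs of labels form homoclinics, and the same sets of labels land together. The numbers $s$ and $h$ are constant on a class $\CC$, and $\CC$ is a connected manifold of real dimension $2s+h$ \cite[Theorem 2.1 and Corollary 2.2]{DT}.

\paragraph{Multiplicity-preserving Bifurcations}
Let $\Xi_{d,N}\subset\Xi_d$ be the set of fields with exactly $N$ distinct equilibrium points. By \eqref{count}, each class lies in one such set. Let $\xi_0\in\Xi_{d,N}$ have equilibrium points $\zeta_1,\dots,\zeta_N$, with multiplicities $m_1,\dots,m_N$. A nearby field has the same multiplicities if and only if it belongs to $\Xi_{d,N}$. Its equilibrium points are again denoted by $\zeta_a$. They are subject only to $\sum m_a\zeta_a=0$, and they make $\Xi_{d,N}$ a complex manifold of dimension $N-1$ near $\xi_0$.

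\begin{definition}
Let $\CC_0$ and $\CC$ be classes in $\Xi_{d,N}$. There is a \emph{multiplicity-preserving bifurcation} from $\xi_0\in\CC_0$ to $\CC$ if $\xi_0$ lies in $\partial\CC=\overline{\CC}\setminus\CC$. Its \emph{rank} is $\dim_\R\CC-\dim_\R\CC_0$.
\end{definition}

By \eqref{count}, $\dim_\R\CC=N-1+s$. The rank is therefore the number of strips gained, and also the number of homoclinics lost. From now on, all perturbations are taken within $\Xi_{d,N}$.

\section{Deformations in Residue Coordinates}\label{deform}

\subsection{Residues and Strips}

Let $\e_1,\dots,\e_N$ be the standard basis of $\R^N$, and let $V=\{x\in\R^N:\sum x_a=0\}$. The form $dz/P$ is holomorphic at $\infty$, so its residues add up to zero. Put
\[
R(\xi)=\bigl(2\pi\Res(1/P,\zeta_a)\bigr)_{a=1}^N\in V+iV,\qquad r(\xi)=\re R(\xi)\in V.
\]
One may think of $r_a$ as the flux out of $\zeta_a$. The first lemma is a special case of the existence of period coordinates.

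\begin{lemma}\label{chart}
The map $R$ is a local holomorphic coordinate system on $\Xi_{d,N}$.
\end{lemma}

\begin{proof}
The dimensions agree, so it suffices to show that $dR$ is injective. Let $(\delta_a)$ be a variation of the roots, with $\sum m_a\delta_a=0$, that lies in the kernel. The corresponding variation of $1/P$ is
\[
g(z)=\frac{1}{P(z)}\sum_a\frac{m_a\delta_a}{z-\zeta_a}.
\]
It has no residues, has a pole of order at most $m_a+1$ at $\zeta_a$, and is $O(z^{-d-2})$ at infinity. Hence it has a rational primitive $G=O(z^{-d-1})$ with a pole of order at most $m_a$ at $\zeta_a$. Then $PG$ is entire and tends to $0$ at infinity. So $G=0$, and every $\delta_a$ vanishes.
\end{proof}

For an oriented simple arc $c$ from $\infty$ to $\infty$ that avoids the equilibrium points, let $\lambda_c(x)$ be the sum of the $x_a$ over the $\zeta_a$ to the left of $c$. By the residue theorem,
\begin{equation}\label{flux}
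\im\int_c\frac{dz}{P(z)}=\lambda_c(r(\xi)).
\end{equation}
Define
\[
E(\xi)=\{\e_a-\e_b:\ a\neq b\text{ and some trajectory of $\xi$ runs from $\zeta_a$ to $\zeta_b$}\}.
\]
For a linearly independent set $F\subset V$, let $K(F)$ be the cone of linear combinations of $F$ in which all coefficients are strictly positive, with $K(\emptyset)=\{0\}$.

\begin{lemma}\label{strips}
The set $E(\xi)$ consists of $s$ linearly independent vectors, and $r(\xi)\in K(E(\xi))$. If $\gamma$ is a homoclinic of $\xi$, then $\lambda_\gamma$ vanishes on $E(\xi)$.
\end{lemma}

\begin{proof}
The trajectories joining distinct equilibrium points are those in the strips. So $E(\xi)$ consists of the vectors $v_Z=\e_a-\e_b$, where $Z$ is a strip, $\zeta_a=\alpha(Z)$ and $\zeta_b=\omega(Z)$. A trajectory in $Z$ crosses $T_Z$ once, from left to right, and meets no other cut. Thus $\lambda_{T_Z}(v_Z)=1$, and $\lambda_c(v_Z)=0$ for every other cut $c$. This proves the first and last assertions.

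Let $t_Z>0$ be the height of $Z$. By \eqref{flux}, $\lambda_{T_Z}(r(\xi))=t_Z$, while $\lambda_\gamma(r(\xi))=0$ for each homoclinic $\gamma$. Hence the coordinates of $x=r(\xi)-\sum_Z t_Zv_Z\in V$ add up to zero on either side of every cut. The equilibrium points other than $\zeta_a$ are partitioned by the far sides of the cuts that bound the piece containing $\zeta_a$. Therefore $x_a=0$ for every $a$, and $r(\xi)=\sum_Z t_Zv_Z$.
\end{proof}

\subsection{Following the Separatrices}

Fix $\xi_0$. For $\xi$ near $\xi_0$, the function $W(z)=\int_\infty^z dw/P(w)$ is holomorphic near $\infty$ and satisfies $\dot W=1$. It equals $-v^{d-1}/(d-1)$ in a local coordinate $v=z^{-1}+O(z^{-2})$ that depends continuously on $\xi$. The germs of the separatrices are the $2d-2$ rays on which $W$ is real, and $W>0$ on the outgoing ones.

Choose $\rho>0$ so small that the disk $|W|<2\rho$ lies in the domain of $v$ for all $\xi$ near $\xi_0$. For $|u|<\rho$, let $p_\ell(u)$ be the point of this disk with
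\[
W=(-1)^{\ell+1}\rho+iu
\]
that depends continuously on $u$ and lies on $s_\ell$ when $u=0$. It depends continuously on $\xi$ as well. We call $u$ its \emph{height}. For a homoclinic $\gamma$ of $\xi_0$, put
\[
y_\gamma=\im\int_\gamma\frac{dz}{P(z)}=\lambda_\gamma(r(\xi)),
\]
where $P$ is the polynomial of $\xi$. This number tends to $0$ as $\xi\to\xi_0$.

\begin{lemma}\label{follow}
For $\xi$ close to $\xi_0$ and $u$ close to $0$, the following hold for the flow of $\xi$.
\begin{enumerate}
\item[(i)] $E(\xi_0)\subset E(\xi)$.
\item[(ii)] If $s_\ell$ lands at $\zeta_a$ for $\xi_0$, then $p_\ell(u)$ tends to $\zeta_a$, in forward time if $\ell$ is odd and in backward time if $\ell$ is even.
\item[(iii)] If $\gamma=s_{k,j}$ is a homoclinic of $\xi_0$, then $p_k(u)$ flows to $p_j(u-y_\gamma)$.
\item[(iv)] If $j$ is even and $u\neq0$, then $p_j(u)$ flows to $p_{j+\sgn u}(u)$.
\end{enumerate}
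\end{lemma}

\begin{proof}
Suppose that a regular point $z_0$ tends to $\zeta_a$ in forward time under $\xi_0$. With $x=z-\zeta_a$ and $m=m_a$, the equation of $\xi$ reads $\dot x=c\,x^m(1+O(x))$, where $c\neq0$ is continuous in $\xi$ and the error term is uniform. If $m=1$, then $\zeta_a$ is a sink, $\re c<0$, and a disk $|x|<\delta$ of fixed radius is attracted to $\zeta_a$. If $m\geq2$, then $w=-x^{1-m}/((m-1)c)$ satisfies $\dot w=1+O(x)$. So $\re\dot w>1/2$ wherever $|w|>M$, for a fixed $M$, and the set $\re w>M$ is attracted to $\zeta_a$.

In both cases the $\xi_0$-trajectory of $z_0$ enters the attracted set in finite time. This is an open condition, so $z$ tends to $\zeta_a$ under $\xi$ for all $(z,\xi)$ near $(z_0,\xi_0)$. The same holds in backward time. Applying this to one point of each strip of $\xi_0$ gives (i), and applying it to $p_\ell(0)$ gives (ii).

For (iii), continuous dependence shows that the trajectory of $p_k(u)$ stays close to $\gamma$ until it meets the transverse arc $p_j(\cdot)$, at some point $p_j(u')$. Join its two endpoints to $\infty$ inside the disk $|W|<2\rho$. The resulting loop is homotopic to $\gamma$ in the sphere minus the equilibrium points. Since $dz/P$ is real along the trajectory, $y_\gamma=u-u'$.

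For (iv), as $W$ moves from $-\rho+iu$ to $\rho+iu$, it passes from the negative to the positive real direction, clockwise if $u>0$ and counterclockwise if $u<0$. Since $W\sim -z^{1-d}/(d-1)$, the point $z$ turns the opposite way, to the adjacent separatrix.
\end{proof}

Taking $u=0$ in (ii) and (iii) gives the following.

\begin{corollary}\label{persist}
For $\xi$ close to $\xi_0$, each landing separatrix of $\xi_0$ still lands at the same $\zeta_a$, and each homoclinic $\gamma$ of $\xi_0$ with $y_\gamma=0$ persists with the same labels.
\end{corollary}

\section{Multiplicity-preserving Bifurcations Factor into Rank 1 Steps}\label{secdecomp}

By Lemmas \ref{chart} and \ref{follow}(i), the field $\xi_0$ has an open neighborhood $U$ in $\Xi_{d,N}$ that is convex in the coordinates $R$, and on which $E(\xi)\supset E_0:=E(\xi_0)$. Fix any $\xi_1\in U$ and put $E_1=E(\xi_1)$. For $E_0\subset F\subset E_1$, define
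\[
U_F=\{\xi\in U: r(\xi)\in K(F)\}.
\]
Each $U_F$ is convex in the coordinates $R$, and so is connected. By Lemma \ref{strips}, $\xi_0\in U_{E_0}$ and $\xi_1\in U_{E_1}$.

\begin{proposition}\label{cones}
Let $E_0\subset F\subset F'\subset E_1$. Then:
\begin{enumerate}
\item[(a)] $U_F\subset\overline{U_{F'}}$. In particular, $\xi_0\in\overline{U_{F}}$, so $U_F$ is not empty.
\item[(b)] $E(\xi)=F$ for every $\xi\in U_F$.
\item[(c)] $U_F$ is contained in a single class.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) If $\xi\in U_F$, then adding $\varepsilon\sum_{v\in F'\setminus F}v$ to $R(\xi)$ gives a point of $U_{F'}$ for all small $\varepsilon>0$.

(b) Distinct subsets of a linearly independent set have disjoint cones $K(\cdot)$. Since $r(\xi)\in K(E(\xi))$, it follows that
\begin{equation}\label{unique}
E(\xi)=F\quad\text{whenever $\xi\in U_F$ and either $E(\xi)\subset E_1$ or $E(\xi)\supset F$.}
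\end{equation}
Let $A=\{\xi\in U_{E_1}:E(\xi)=E_1\}$. This set contains $\xi_1$. We apply Lemma \ref{follow}(i) at other points of $U$. Near a point of $A$ we have $E(\xi)\supset E_1$, so $A$ is open in $U_{E_1}$ by \eqref{unique}. At a point $\xi\in U\cap\overline A$ we have $E(\xi)\subset E_1$, so $A$ is closed in $U_{E_1}$ by \eqref{unique}. Hence $A=U_{E_1}$. By (a), every $\xi\in U_F$ now lies in $\overline A$. So $E(\xi)\subset E_1$, and \eqref{unique} gives $E(\xi)=F$.

(c) Let $\xi\in U_F$, and let $\gamma$ be a homoclinic of $\xi$. By (b) and Lemma \ref{strips}, $\lambda_\gamma$ vanishes on $F$, so $\lambda_\gamma(r(\xi'))=0$ for every $\xi'\in U_F$. By Corollary \ref{persist}, applied at $\xi$, all separatrices of $\xi$ persist for the nearby $\xi'\in U_F$. The class is thus locally constant on the connected set $U_F$.
\end{proof}

\begin{corollary}\label{frontier}
If $\CC_0$ and $\CC$ are classes in $\Xi_{d,N}$ and $\CC_0$ meets $\overline\CC$, then $\CC_0\subset\overline\CC$.
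\end{corollary}

\begin{proof}
Take any $\xi_0\in\CC_0\cap\overline\CC$, and choose $\xi_1\in U\cap\CC$. A field $\xi\in U\cap\CC_0$ has as many strips as $\xi_0$, so $E(\xi)=E_0$. By Lemma \ref{strips} and Proposition \ref{cones},
\[
U\cap\CC_0\subset U_{E_0}\subset\overline{U_{E_1}}\subset\overline\CC.
\]
So $\CC_0\cap\overline\CC$ is both open and closed in the connected set $\CC_0$.
\end{proof}

\begin{theorem}\label{decomp}
Suppose there is a multiplicity-preserving bifurcation of rank $q$ from $\xi_0\in\CC_0\subset\Xi_{d,N}$ to $\CC$. Then $q\geq1$, and there are classes $\CC_1,\dots,\CC_q=\CC$ in $\Xi_{d,N}$ such that, for $i=1,\dots,q$,
\[
\xi_0\in\partial\CC_i,\qquad \CC_{i-1}\subset\partial\CC_i,\qquad \dim_\R\CC_i=\dim_\R\CC_{i-1}+1.
\]
Thus the bifurcation is a composition of $q$ multiplicity-preserving bifurcations of rank 1.
\end{theorem}

\begin{proof}
Choose $\xi_1\in U\cap\CC$. The set $E_1\setminus E_0$ has $q$ elements. It is not empty, since otherwise $\xi_0$ and $\xi_1$ would lie in the same class by Proposition \ref{cones}(c). Add its elements to $E_0$ one at a time, in any order, to obtain
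\[
E_0=F_0\subset F_1\subset\dots\subset F_q=E_1,
\]
and let $\CC_i$ be the class containing $U_{F_i}$. By Proposition \ref{cones}(b), $\CC_i$ has $|E_0|+i$ strips. So these classes are distinct, and their dimensions increase by one at each step. By Proposition \ref{cones}(a), $\overline{\CC_i}$ contains $\xi_0$ and meets $\CC_{i-1}$. By Corollary \ref{frontier}, it contains $\CC_{i-1}$.
\end{proof}

\section{The Rank 1 Multiplicity-preserving Bifurcations}\label{secchain}

\begin{definition}\label{defchain}
The passage from $\xi_0$ to a nearby field $\xi$ is a \emph{chained homoclinic breaking} if $\xi_0$ has distinct homoclinics $\gamma_i=s_{k_i,j_i}$, $1\leq i\leq n$, where $n\geq1$ and $y_i:=y_{\gamma_i}\neq0$, with the following properties.
\begin{enumerate}
\item For $i<n$, the homoclinics $\gamma_i$ and $\gamma_{i+1}$ bound a common zone of $\xi_0$.
\item For $i<n$, the field $\xi$ has the homoclinic $s_{k_i,j_{i+1}}$.
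\item For $\xi$, the separatrix $s_{j_1}$ lands at $\alpha(Z_0)$, and $s_{k_n}$ lands at $\omega(Z_n)$. Here $Z_0$ is the zone of $\xi_0$ on side $\sgn y_1$ of $\gamma_1$, and $Z_n$ is the zone of $\xi_0$ on side $-\sgn y_n$ of $\gamma_n$.
\item Every other homoclinic of $\xi_0$ persists, and every landing separatrix of $\xi_0$ keeps its landing point.
\end{enumerate}
\end{definition}

\begin{remark}
This is the definition of \cite{D}, in which $y_i$ is the imaginary part of the pseudo-invariant $\widetilde\tau_{k_i,j_i}$, with one sign corrected. There, both sides in property 3 are specified by the sign of $y_1$. The signs of the $y_i$ turn out to alternate, so that wording is right for odd $n$, while for even $n$ the side of $\gamma_n$ has to be switched. Example 2 of \cite{D}, where $n=2$, agrees with the version above.
\end{remark}

\begin{theorem}\label{chain}
Each multiplicity-preserving bifurcation of rank 1 is a chained homoclinic breaking. More precisely, if $\xi\in\Xi_{d,N}$ is sufficiently close to $\xi_0\in\Xi_{d,N}$ and has exactly one homoclinic fewer, then Definition \ref{defchain} is satisfied, and $y_{i+1}=-y_i$ for $i<n$.
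\end{theorem}

\begin{proof}
\emph{Step 1: the chain.}
By \eqref{count} and Lemmas \ref{strips} and \ref{follow}(i), $E(\xi)$ consists of $E(\xi_0)$ and one further vector $\e_a-\e_b$. Let $t>0$ be the coefficient of this vector in $r(\xi)$. If $\gamma$ is a homoclinic of $\xi_0$, then $\lambda_\gamma$ vanishes on $E(\xi_0)$, so
\begin{equation}\label{y}
y_\gamma=t\,\lambda_\gamma(\e_a-\e_b)=
\begin{cases}
\sigma t&\text{if $\zeta_a$ is on side $\sigma$ of $\gamma$ and $\zeta_b$ is on side $-\sigma$,}\\
0&\text{if $\gamma$ does not separate $\zeta_a$ from $\zeta_b$.}
\end{cases}
\end{equation}
The homoclinics of $\xi_0$ divide the plane into regions. These are the vertices of a tree whose edges are the homoclinics, and a center zone is an entire region. The homoclinics that separate $\zeta_a$ from $\zeta_b$ form a path in this tree. Call them $\gamma_1,\dots,\gamma_n$, in order from $\zeta_a$ to $\zeta_b$. Corollary \ref{persist} gives property 4, and $n\geq1$ because a homoclinic is lost. Since $t=|y_1|$ is small, Lemma \ref{follow} applies at the heights $0$ and $\pm t$.

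Let $\sigma_i$ be the side of $\gamma_i$ on which $\zeta_b$ lies, so that $y_i=-\sigma_it$. Let $Z_i$ be the zone of $\xi_0$ on that side of $\gamma_i$, and let $Z_0$ be the zone on the other side of $\gamma_1$. Of the homoclinics in the path, only $\gamma_i$ (if $i\geq1$) and $\gamma_{i+1}$ (if $i<n$) can bound $Z_i$.

\smallskip
\emph{Step 2: the outgoing separatrices.}
Follow the separatrix $s_{k_i}$ of $\xi$ from $p_{k_i}(0)$. By Lemma \ref{follow}(iii), it reaches $p_{j_i}(\sigma_it)$. By Lemma \ref{follow}(iii), (iv) and rule \eqref{next}, it then runs along the boundary of $Z_i$, and its height remains $\sigma_it$ along each homoclinic outside the path. Unless $i=n$ and $Z_n$ is a center zone, one of the following occurs.
\begin{enumerate}
\item[(A)] It comes to $\gamma_{i+1}$. Then $Z_i$, and with it $\zeta_a$, lies on side $\sigma_i$ of $\gamma_{i+1}$. So $y_{i+1}=\sigma_it=-y_i$ by \eqref{y}. The height returns to $0$ at the end of $\gamma_{i+1}$, and $\xi$ has the homoclinic $s_{k_i,j_{i+1}}$.
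\item[(B)] It comes to a landing separatrix of $\xi_0$. By Lemma \ref{follow}(ii), it lands at $\omega(Z_i)$, which is not a center of $\xi_0$.
\end{enumerate}
Indeed, a boundary line of a strip or half-plane finishes with a landing separatrix, and if $Z_i$ is a center zone with $i<n$, then $\gamma_{i+1}$ lies on its boundary cycle.

We claim that $s_{k_n}$ lands at $\omega(Z_n)$. If $Z_n$ is not a center zone, this is (B), since (A) is impossible for $i=n$. If $Z_n$ is a center zone, then its center is $\zeta_b$. For $\xi$, a strip ends at $\zeta_b$, so some outgoing separatrix lands there. By property 4, (A) and (B), no outgoing separatrix other than $s_{k_n}$ lands at a former center. This proves the claim.

\smallskip
\emph{Step 3: the count.}
Let $h$ be the number of homoclinics of $\xi_0$. Then $\xi$ has $h-1$ homoclinics, of which $h-n$ are accounted for by property 4. The remaining $n-1$ have their outgoing labels among $k_1,\dots,k_n$, and $s_{k_n}$ lands. So (A) occurs for every $i<n$. This gives properties 1 and 2, and $y_{i+1}=-y_i$.

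\smallskip
\emph{Step 4: the last separatrix.}
Only $s_{j_1}$ remains. Followed backwards from $p_{j_1}(0)$, it reaches $p_{k_1}(y_1)$ and then runs along the boundary of $Z_0$ at height $y_1$. If $Z_0$ is not a center zone, it comes to a landing separatrix of $\xi_0$ and lands at $\alpha(Z_0)$. Otherwise the center of $Z_0$ is $\zeta_a$. For $\xi$, a strip begins at $\zeta_a$, so some incoming separatrix lands there. By properties 2 and 4, this can only be $s_{j_1}$. Property 3 follows.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BD}
B. Branner and K. Dias, Classification of complex polynomial vector fields in one complex variable, \emph{J. Difference Equ. Appl.} 16 (2010), 463--517; arXiv:0905.2293. Section numbers refer to the arXiv version.

\bibitem{BS}
T. Bridgeland and I. Smith, Quadratic differentials as stability conditions, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 121 (2015), 155--278.

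\bibitem{CMST}
D. Chen, S. Mullane, N. Salter and G. Tahar, The residual map as a stratified fibration over the resonance arrangement, arXiv:2611.07499 (2026).

\bibitem{D}
K. Dias, A characterization of multiplicity-preserving global bifurcations of complex polynomial vector fields, arXiv:1907.11999 (2019).

\bibitem{DT}
K. Dias and Tan Lei, On parameter space of complex polynomial vector fields in $\C$, \emph{J. Differential Equations} 260 (2016), 628--652; arXiv:1406.4117. Section and theorem numbers refer to the arXiv version.

\bibitem{DES}
A. Douady, F. Estrada and P. Sentenac, Champs de vecteurs polynomiaux sur $\C$, unpublished manuscript.

\bibitem{GT}
Q. Gendron and G. Tahar, Isoresidual fibration and resonance arrangements, arXiv:2007.14872 (2020).

\bibitem{KR}
M. Klime\v{s} and C. Rousseau, Generic 2-parameter perturbations of parabolic singular points of vector fields in $\C$, \emph{Conform. Geom. Dyn.} 22 (2018), 141--184.

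\end{thebibliography}

\end{document}
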